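\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[A Short Proof of the Convergence Theorem]
{A Short Proof of the Convergence Theorem\\ for the Complex Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Han and Jiang proved that the logarithmic boundary expansion of the complete
K\"ahler-Einstein metric on a strictly pseudoconvex domain converges when the
boundary is analytic. We derive this theorem from the existence theorem of Cheng
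and Yau by two applications of the implicit function theorem. The parameter is a
contact transformation of the boundary in the first, and a dilation of the normal
variable in the second.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Suppose that $\Omega$ is a smooth, bounded, strictly pseudoconvex domain in
$\mathbb C^n$, $n\ge2$. The complete K\"ahler-Einstein metric of $\Omega$ has a
potential $w$ which solves
\begin{align}\label{eq-KE}\begin{split}
\det(w_{i\bar j})&=e^{(n+1)w},\quad (w_{i\bar j})>0\quad\text{in }\Omega,\\
w&=\infty\quad\text{on }\partial\Omega.
\end{split}\end{align}
Take a defining function $\rho$, negative in $\Omega$, and write
$$w=-\log(-\rho)+u.$$
Fefferman \cite{Fefferman} constructed approximate solutions and found that
logarithms are to be expected at the order $\rho^{n+1}$. Cheng and Yau
\cite{ChengYau} solved \eqref{eq-KE}. Lee and Melrose \cite{LeeMelrose} then
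established the asymptotic expansion
\begin{equation}\label{eq-LM}
u\sim\sum_{j=0}^\infty a_j\big(\rho^{n+1}\log(-\rho)\big)^j,
\qquad a_j\in C^\infty(\bar\Omega).
\end{equation}

The purpose of this paper is to give a short proof of the following convergence
theorem, which is the main result of Han and Jiang \cite[Theorem 1.2]{HanJiang}.

\begin{theorem}\label{thm-Main}
Let $\Omega\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain with a
defining function $\rho$ which is real analytic near $\partial\Omega$. Then there
is a real analytic function $U$ on a neighborhood of $\partial\Omega\times\{0\}$
in $\mathbb C^n\times\mathbb R$ such that, for all $z\in\Omega$ near
$\partial\Omega$,
$$u(z)=U\big(z,\rho^{n+1}\log(-\rho)\big).$$
\end{theorem}

Expanding $U$ in its last variable turns \eqref{eq-LM} into a convergent series
with sum $u$, whose coefficients are analytic on a fixed neighborhood of
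$\partial\Omega$.

There are two things to prove: that $u$ is analytic in the tangential directions,
uniformly up to the boundary, and that its expansion in the normal direction
converges to it. The first is delicate because the equation degenerates at one
rate along the complex tangent spaces and at another in the remaining tangential
direction. Han and Jiang estimate the tangential derivatives of every order, by an
induction which follows the commutators of a special frame and the factorial
growth of the constants. For the second part they rely on \cite{HanJiang2} and on
the Fuchsian theory of Kichenassamy and Littman \cite{KL}; see also
\cite{Kichenassamy}, \cite{TaharaYamazawa} for the convergence of logarithmic
series solving Fuchsian equations. We know of no other proof of Theorem
\ref{thm-Main}.

We treat each part by one application of the implicit function theorem. For the
first, we pull the equation back by diffeomorphisms of $\bar\Omega$ which are
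contact transformations on $\partial\Omega$. They respect both rates of
degeneracy, so the transformed equations form an analytic family on a single
$C^{2,\alpha}$ space. Since contact transformations move a boundary point in every
tangential direction, the analytic dependence of the solution on the parameter is
the tangential analyticity of $u$.

For the second part, we expand $u$ in a normal variable $t$ up to the order $n+1$
only, and substitute $t=\lambda\sigma$. The equation for the remainder then
involves $\lambda$ only through $\lambda$ and $\mu=\lambda^{n+1}\log\lambda$, and
it is holomorphic in these two parameters. Hence so is its unique small solution,
and fixing $\sigma$ gives the theorem.

Thus we need no estimates for high order derivatives of $u$ and no infinite formal
series. Apart from textbook results, we use only the existence theorem of Cheng and
Yau. In particular, we assume neither \eqref{eq-LM} nor any theorem on Fuchsian
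partial differential equations.

The devices themselves are known. Proving analyticity by introducing a family of
diffeomorphisms is the parameter trick of Angenent \cite{Angenent}; Koch, R\"uland
and Shi \cite{KRS} applied it to the tangential analyticity for a degenerate
elliptic equation. One contact vector field, the Reeb field, already plays a key
role in \cite{HanJiang}. Rescaling followed by the implicit function theorem is the
method of Malgrange \cite{Malgrange} for power series solutions of ordinary
differential equations, and logarithmic terms are treated as independent variables
in \cite{KL}. The Banach algebra that we use is of the type introduced by Wagschal
\cite{Wagschal}; see \cite{Pongerard} for this method in the Fuchsian setting.

Section \ref{sec-Prelim} sets up the H\"older spaces and states the theorem of
Cheng and Yau. In Section \ref{sec-Basic}, we normalize the defining function and
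prove a first decay estimate. In Section \ref{sec-Tan}, we prove the tangential
analyticity. In Section \ref{sec-Exp}, we expand the solution up to its first
logarithmic term. The proof of Theorem \ref{thm-Main} is completed in Section
\ref{sec-Conv}, with the help of an elementary lemma proved in Appendix
\ref{sec-App}.

\section{Preliminary}\label{sec-Prelim}

We set $m=n+1$ and $M=\partial\Omega$, denote by $H\subset TM$ the bundle of
complex tangent spaces, and fix $\alpha\in(0,1)$. Analytic means real analytic. All
Banach spaces are complex, and the implicit function theorem is used in the
following form \cite[Section 10.2]{Dieudonne}. If $\cF(s,h)$ is a holomorphic map
between open subsets of Banach spaces, $\cF(s_0,h_0)=0$, and
$\partial_h\cF(s_0,h_0)$ is an isomorphism, then the zeros of $\cF$ near
$(s_0,h_0)$ form the graph of a holomorphic map $s\mapsto h(s)$ defined near $s_0$.

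Two analytic defining functions are related by $\tilde\rho=e^f\rho$, with $f$
analytic near $M$. Then $\log(-\tilde\rho)=\log(-\rho)+f$ and
\begin{equation}\label{eq-change}
\tilde\rho^m\log(-\tilde\rho)=e^{mf}\big(\rho^m\log(-\rho)+f\rho^m\big).
\end{equation}
So Theorem \ref{thm-Main} holds for all such defining functions if it holds for
one. After the usual replacement of $\rho$ by $e^{C\rho}-1$ near $M$, and a
modification away from $M$, we may assume that $\rho\in C^\infty(\mathbb C^n)$,
$\Omega=\{\rho<0\}$, and $(\rho_{i\bar j})>0$ on $\bar\Omega$.

Consider the metric
$g_{i\bar j}=(-\log(-\rho))_{i\bar j}=\rho_{i\bar j}/|\rho|+\rho_i\rho_{\bar j}/\rho^2$.
For $p\in\Omega$ and $\delta=|\rho(p)|$, we have, with constants independent of $p$,
\begin{equation}\label{eq-g}
|X|_{g(p)}\asymp\delta^{-1/2}|X|+\delta^{-1}|\partial\rho_p(X)|,
\qquad X\in\mathbb C^n.
\end{equation}
Choose a complex linear isometry $A_p$ from the Euclidean $\mathbb C^n$ to
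$(\mathbb C^n,g(p))$, and set $\psi_p(\zeta)=p+A_p\zeta$. By \eqref{eq-g},
\begin{equation}\label{eq-A}
\|A_p\|\le C\delta^{1/2},\qquad \|A_p^{-1}\|\le C\delta^{-1},\qquad
|d\rho_p\circ A_p|\le C\delta.
\end{equation}
Hence the function $\rho\circ\psi_p/\rho(p)$, which equals $1$ at the origin, has
derivatives of each order bounded on the unit ball, uniformly in $p$. The complex
Hessian of minus its logarithm is $\psi_p^*g$, which is Euclidean at the origin. So
on a small ball $B$ about the origin, independent of $p$, this function lies in
$[1/2,2]$, and $\psi_p^*g$ is uniformly equivalent to the Euclidean metric and has
uniformly bounded derivatives.

For a function or tensor field $f$ on $\Omega$, define
$$\|f\|_{C^{k,\alpha}_g}=\sup_{p\in\Omega}\|\psi_p^*f\|_{C^{k,\alpha}(B)},\qquad
\|f\|_{\rho C^{k,\alpha}_g}
=\sup_{p\in\Omega}\frac{\|\psi_p^*f\|_{C^{k,\alpha}(B)}}{|\rho(p)|}.$$
The second norm is equivalent to $\|f/\rho\|_{C^{k,\alpha}_g}$. A smaller ball
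gives equivalent norms, since the transition maps between overlapping charts are
affine with bounded linear parts. Products, contractions and the exterior
derivative act on these spaces as on ordinary H\"older spaces, and a product is in
the weighted space if one of its factors is.

\begin{lemma}\label{lem-tensor}
{\rm(i)} If $f\in C^\infty(\bar\Omega)$, then
$\|f\|_{C^{k,\alpha}_g}\le C\|f\|_{C^{k+1}(\bar\Omega)}$ and
$\partial\bar\partial f\in\rho C^{k,\alpha}_g$. The inequality holds for
$f\in C^{k+1}(\bar\Omega)$ as well.

{\rm(ii)} If $Y$ is a smooth vector field on $\bar\Omega$, then
$\rho Y\in C^{k,\alpha}_g$.

{\rm(iii)} If $K\in C^2(\bar\Omega)$ is a field of endomorphisms of the
complexified tangent bundle which preserves $H\otimes\mathbb C$ along $M$, then
$\|K\|_{C^{1,\alpha}_g}\le C\|K\|_{C^2(\bar\Omega)}$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq-A} and the chain rule. In (iii), we may
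assume that $K$ is real and $\|K\|_{C^2(\bar\Omega)}=1$. The derivatives of order
$l=1,2$ of $\psi_p^*K=A_p^{-1}(K\circ\psi_p)A_p$ are bounded by
$C\delta^{-1}\delta^{(l+1)/2}\le C$. It remains to bound its value at the origin,
that is, the operator norm of $K(p)$ with respect to $g(p)$.

Let $q\in M$ be nearest to $p$. As $|p-q|\le C\delta$, \eqref{eq-g} remains true
with $\operatorname{dist}(X,H_q)$ in place of $|\partial\rho_p(X)|$. Since $K(q)$
preserves $H_q$, its norm with respect to $g(p)$ is therefore bounded. Finally,
$\|A_p^{-1}(K(p)-K(q))A_p\|\le C\delta^{1/2}$ by \eqref{eq-A}.
\end{proof}

The following is the existence theorem of Cheng and Yau \cite[Section 4]{ChengYau}.
They use other charts, but for either choice the regularity statement means that
all covariant derivatives of $u$ with respect to $g$ are bounded.

\begin{theorem}\label{thm-CY}
The problem \eqref{eq-KE} has a solution $w=-\log(-\rho)+u$ such that
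$u\in C^{k,\alpha}_g$ for every $k$ and $C^{-1}g\le(w_{i\bar j})\le Cg$.
\end{theorem}

We recall why any $C^2$ solution $w'$ of \eqref{eq-KE} with $w'-w$ bounded equals
$w$. For $\varepsilon>0$, the function $w'-(1+\varepsilon)w$ has a maximum in
$\Omega$, where the equation gives $e^{mw'}\le(1+\varepsilon)^ne^{mw}$. So this
maximum is at most $\log(1+\varepsilon)-\varepsilon\min w$. Letting
$\varepsilon\to0$ gives $w'\le w$, and the roles of $w$ and $w'$ can be exchanged.

\section{A Weighted $C^{2,\alpha}_g$ Estimate}\label{sec-Basic}

For any positive $C^2$ function $f$, row reduction gives
\begin{equation}\label{eq-border}
f^m\det\big((-\log f)_{i\bar j}\big)
=(-1)^n\det\begin{pmatrix}f&f_{\bar j}\\ f_i&f_{i\bar j}\end{pmatrix}.
\end{equation}
For $f=-\rho$, this equals
$\det(\rho_{i\bar j})(-\rho+\rho^{\bar ji}\rho_i\rho_{\bar j})$, which is smooth
and positive near $\bar\Omega$ and analytic near $M$. Denote it by $e^{mF}$, and set
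$$t=-\rho e^{-F},\qquad v=w+\log t=u-F.$$
The function $t$ is Fefferman's first approximation to $e^{-w}$. Since
$\det(g_{i\bar j})=t^{-m}$, the equation \eqref{eq-KE} becomes $\cM(v)=e^{mv}$,
where
\begin{equation}\label{eq-M}
\cM(h)=t^m\det\big((h-\log t)_{i\bar j}\big)
=\frac{\det(g_{i\bar j}+F_{i\bar j}+h_{i\bar j})}{\det(g_{i\bar j})}.
\end{equation}
By \eqref{eq-border}, $\cM(0)$ is smooth on $\bar\Omega$ and analytic near $M$. By
Lemma \ref{lem-tensor}(i) applied to $F$, it equals $1$ on $M$. Thus
\begin{equation}\label{eq-M0}
\cM(0)=1+tb,\qquad\text{with }b\in C^\infty(\bar\Omega)\text{ analytic near }M.
\end{equation}

The next lemma is a simple case of the linear theory in \cite{ChengYau},
\cite{LeeMelrose}.

\begin{lemma}\label{lem-linear}
Let $(a^{\bar ji})\in C^{0,\alpha}_g$ be Hermitian with
$(a^{\bar ji})\ge C^{-1}(g^{\bar ji})$, and set $Lh=a^{\bar ji}h_{i\bar j}-mh$.
Then $L$ is injective on bounded $C^2$ functions, and
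$L:\rho C^{2,\alpha}_g\to\rho C^{0,\alpha}_g$ is an isomorphism.
\end{lemma}

\begin{proof}
It suffices to consider real functions. For $C_0$ large, $\ell=C_0-\log(-\rho)$
satisfies $\ell>0$ and $L\ell<0$, and it tends to $\infty$ at $M$. If $h$ is
bounded and $Lh=0$, the maximum principle gives $|h|\le\varepsilon\ell$ for all
$\varepsilon>0$. Hence $h=0$.

Next, let $\|f\|_{\rho C^{0,\alpha}_g}\le1$, and solve $Lh_\varepsilon=f$ in
$\{\rho<-\varepsilon\}$ with zero boundary values. As $\rho$ is plurisubharmonic,
$L|\rho|\le-|\rho|$, and so $|h_\varepsilon|\le|\rho|$. By the interior Schauder
estimates, a subsequence converges to a solution of $Lh=f$ with $|h|\le|\rho|$. The
same estimates in the charts $\psi_p$ give $\|h\|_{\rho C^{2,\alpha}_g}\le C$.
\end{proof}

\begin{lemma}\label{lem-decay}
We have $v\in\rho C^{2,\alpha}_g$.
\end{lemma}

\begin{proof}
Let $(a^{\bar ji})=\int_0^1(g_{i\bar j}+\tau u_{i\bar j})^{-1}d\tau$, to which
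Lemma \ref{lem-linear} applies by Theorem \ref{thm-CY}. The logarithm of
$\cM(v)=e^{mv}$ reads $a^{\bar ji}u_{i\bar j}=mv$. Hence
$Lv=-a^{\bar ji}F_{i\bar j}\in\rho C^{0,\alpha}_g$. Since $v$ is bounded, it
coincides with the solution of this equation in $\rho C^{2,\alpha}_g$.
\end{proof}

\section{Tangential Analyticity}\label{sec-Tan}

The flow of $\nabla t/|\nabla t|^2$ identifies a neighborhood of $M$ analytically
with a collar $M\times(-3t_0,3t_0)$, on which $t$ is the second coordinate and $b$
is analytic. We set
$$D=t\partial_t.$$

Let $\theta$ be the restriction of $\sqrt{-1}(\bar\partial\rho-\partial\rho)$ to
$M$. Its kernel is $H$, and $d\theta$ is nondegenerate on $H$ by the strict
pseudoconvexity. So each real valued analytic function $f$ on $M$ determines an
analytic vector field $X$ on $M$ by
$$\theta(X)=f,\qquad d\theta(X,\cdot)=-df\quad\text{on }H.$$
By Cartan's formula, the Lie derivative of $\theta$ along $X$ vanishes on $H$.
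Hence the flow of $X$ preserves $H$.

Fix $q\in M$. Restrictions of affine functions realize all values of $f(q)$ and
$df_q$, and hence all values of $X(q)$. Choose such fields $X_1,\dots,X_{2n-1}$
which form a basis at $q$. For $y\in\mathbb R^{2n-1}$, let $\varphi_y:M\to M$ be
the time-one map of $\sum y_iX_i$. Then $\varphi_y(q')$ is analytic in $(y,q')$, and
$$(y,t)\mapsto(\varphi_y(q),t)$$
defines analytic coordinates near $q$. We use these coordinates from now on.

\begin{definition}
We write $h=O_2(t^\nu)$ if, for some $r>0$, the function $h(y,t)$ extends to
$\{y\in\mathbb C^{2n-1}:|y|<r\}\times(0,r)$ so that $h$, $Dh$ and $D^2h$ are
continuous, holomorphic in $y$, and bounded by $Ct^\nu$.
\end{definition}

\begin{theorem}\label{thm-Tan}
We have $v=O_2(t)$.
\end{theorem}

\begin{proof}
{\it Step 1.} We extend $\varphi_y$ to $\bar\Omega$. Take a smooth function
$0\le\chi(t)\le1$ with $\chi=1$ for $t\le t_0$ and $\chi=0$ for $t\ge2t_0$. Set
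$$\Phi_y(q',t)=(\varphi_{\chi(t)y}(q'),t)$$
in the collar, and $\Phi_y=\mathrm{id}$ elsewhere. This is a diffeomorphism of
$\bar\Omega$ which preserves $t$, with inverse $\Phi_{-y}$.

If $f\in C^\infty(\bar\Omega)$ is analytic in the collar, then
$y\mapsto f\circ\Phi_y$ extends to a holomorphic map from a neighborhood of
$0\in\mathbb C^{2n-1}$ to $C^3(\bar\Omega)$. Indeed, by compactness,
$f(\varphi_y(q'),t)=\sum_\beta f_\beta(q',t)y^\beta$ on $M\times[0,2t_0]$ for small
$y$, with $\|f_\beta\|_{C^3}\le C^{|\beta|+1}$, and then
$$f\circ\Phi_y=f+\sum_{\beta\ne0}\chi^{|\beta|}f_\beta\,y^\beta.$$
This applies to $b$ and to the real coordinates of $\mathbb C^n$. So the real
Jacobian matrix $\Phi_y'$, which is the identity at $y=0$, and its inverse are
holomorphic in $y$ with values in $C^2(\bar\Omega)$.

Let $J$ be the complex structure of $\mathbb C^n$, and set
$$J_y=(\Phi_y')^{-1}J\,\Phi_y'.$$
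For real $y$, $J_y$ preserves $H\otimes\mathbb C$ along $M$, because $\varphi_y$
and $J$ do. This linear condition persists for complex $y$ by analytic
continuation. By Lemma \ref{lem-tensor}(iii), $y\mapsto J_y$ is holomorphic with
values in $C^{1,\alpha}_g$.

\smallskip
{\it Step 2.} We pull back the equation. Write $d^c_yf=-df\circ J_y$, so that
$dd^c_0=2\sqrt{-1}\partial\bar\partial$. Let $\omega=dd^c_0(-\log(-\rho))$, and
define
$$\cM_y(h)=\frac{\big(dd^c_y(h-\log t)\big)^n}{(\det\Phi_y')\,\omega^n}.$$
Then $\cM_0=\cM$. The form $\omega^n$ is a constant multiple of $t^{-m}$ times the
Euclidean volume form. So for real $y$ the denominator is $\Phi_y^*\omega^n$, and
\begin{equation}\label{eq-natural}
\cM_y(h\circ\Phi_y)=\cM(h)\circ\Phi_y.
\end{equation}
In particular, \eqref{eq-M0} gives $\cM_y(0)=1+t\,(b\circ\Phi_y)$, for real and
hence for complex $y$. Therefore
\begin{align*}
\cF(y,h)&:=\cM_y(h)-e^{mh}\\
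&\phantom{:}=\big(\cM_y(h)-\cM_y(0)\big)+t\,(b\circ\Phi_y)-(e^{mh}-1).
\end{align*}
Each of these three terms is holomorphic in $(y,h)$ with values in
$\rho C^{0,\alpha}_g$, for small $y$ and $h\in\rho C^{2,\alpha}_g$. This is clear
for the last two. For the first, note that $d\log t\in C^{1,\alpha}_g$. By Step 1,
$dd^c_y\log t$ and $dd^c_yh$ are holomorphic with values in $C^{0,\alpha}_g$ and
$\rho C^{0,\alpha}_g$, respectively, and every term in the binomial expansion of
$\cM_y(h)-\cM_y(0)$ has a factor $dd^c_yh$.

\smallskip
{\it Step 3.} By Lemma \ref{lem-decay}, $(0,v)$ lies in the domain of $\cF$. We
have $\cF(0,v)=0$, and
$$\partial_h\cF(0,v)h=e^{mv}\big(w^{\bar ji}h_{i\bar j}-mh\big)$$
is an isomorphism by Theorem \ref{thm-CY} and Lemma \ref{lem-linear}. The implicit
function theorem gives a holomorphic map $y\mapsto v_y\in\rho C^{2,\alpha}_g$ with
$v_0=v$ and $\cF(y,v_y)=0$.

Let $y$ be real and small. Then $\cF(y,\cdot)$ commutes with conjugation, so $v_y$
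is real. By \eqref{eq-natural}, $w'=v_y\circ\Phi_y^{-1}-\log t$ satisfies
$\det(w'_{i\bar j})=e^{mw'}$, and $w'-w$ is bounded. The matrix $(w'_{i\bar j})$ is
nowhere singular and is nonnegative at a minimum point of $w'$, so it is positive
throughout $\Omega$. By the uniqueness, $w'=w$, that is, $v_y=v\circ\Phi_y$. Hence
$$v(\varphi_y(q),t)=v_y(q,t)\qquad\text{for }0<t<t_0.$$
The right-hand side is defined for complex $y$. It is the required extension, since
Lemma \ref{lem-tensor}(ii) gives $|D^jh(q,t)|\le Ct\|h\|_{\rho C^{2,\alpha}_g}$ for
$j\le2$.
\end{proof}

\begin{remark}
The analyticity of the whole boundary is used in Step 1. We can cut off the
parameter $y$ in the normal direction, but a cutoff along $M$ would destroy the
contact property. See \cite[Section 8]{HanJiang} for a model equation for which the
local statement fails.
\end{remark}

\section{Expansion up to the First Logarithmic Term}\label{sec-Exp}

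For a function $h(y,t)$, denote
$$\xi_h=(\partial_y^\beta D^jh)_{j+|\beta|\le2}.$$
If $h=O_2(t^\nu)$, then $\xi_h=O(t^\nu)$ for a smaller $r$, by Cauchy's estimates.

\begin{lemma}\label{lem-structure}
There is a polynomial $R(y,t,\xi)$ in $\xi$, with coefficients analytic near
$(y,t)=(0,0)$, such that
$$\cM(h)=(1-Dh)^{n-1}(1-Dh+D^2h)+tR(y,t,\xi_h).$$
\end{lemma}

\begin{proof}
Choose an analytic frame $Z_1,\dots,Z_n$ of $(1,0)$ vector fields near $q$, with
$Z_nt=1$ and $Z_it=0$ for $i<n$. The operator
$f\mapsto\partial\bar\partial f(Z_i,\bar Z_j)$ has analytic coefficients, no term
of order zero, and the same principal part as $Z_i\bar Z_j$. So it contains
$\partial_t^2$ only if $i=j=n$, and then with coefficient $1$. It contains
$\partial_t\partial_y$ only if $i=n$ or $j=n$.

For $f=h-\log t$, we have
$$t\partial_tf=Dh-1,\qquad t\partial_t\partial_yf=\partial_yDh,\qquad
t^2\partial_t^2f=1-Dh+D^2h.$$
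Multiply the first $n-1$ rows of the matrix
$(\partial\bar\partial f(Z_i,\bar Z_j))$ by $t$, and the last row by $t^2$. The
result has the form
$$\begin{pmatrix}(1-Dh)\Lambda(y)+t*&*\\ t*&1-Dh+D^2h+t*\end{pmatrix},$$
where $\Lambda$ is an analytic matrix of size $n-1$, and $*$ stands for polynomials
in $\xi_h$ with analytic coefficients. Its determinant is $\cM(h)$ times the
positive analytic function $|\det(Z_iz^k)|^2$. This proves the formula up to a
factor $\kappa(y)$, independent of $h$, in front of the first term. Taking $h=0$
and using \eqref{eq-M0}, we find $\kappa=1$.
\end{proof}

Separating the linear part, we can write $\cM(v)-e^{mv}=0$ as
\begin{equation}\label{eq-Fuchs}
E(v):=P(D)v+Q(v,Dv,D^2v)+tR(y,t,\xi_v)=0,
\end{equation}
where
$$P(D)=D^2-nD-m=(D+1)(D-m),$$
and $Q$ is an entire function which vanishes to the second order at the origin. By
Theorem \ref{thm-Tan} and analytic continuation, \eqref{eq-Fuchs} also holds for
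small complex $y$.

\begin{lemma}\label{lem-expansion}
There are holomorphic functions $c_1,\dots,c_m$ and $c$ near $y=0$ such that
$$v=\sum_{i=1}^mc_i(y)t^i+c(y)t^m\log t+O_2(t^{m+1/2}).$$
\end{lemma}

\begin{proof}
We use the familiar iteration of the ordinary differential equation in $t$, as in
\cite{HanJiang}, \cite{HanJiang2}, but only $m$ times. First, suppose that
$h=O_2(1)$ and that $f=P(D)h$ is $O(t^\nu)$, with $\nu>0$ and $\nu\ne m$. Then
\begin{equation}\label{eq-ODE}
h=a(y)t^m+O_2(t^\nu),\qquad\text{with $a$ holomorphic}.
\end{equation}
Indeed, take $t_1=0$ if $\nu>m$, and a small $t_1>0$ if $\nu<m$. The function
$$\frac1{m+1}\left(t^m\int_{t_1}^t\tau^{-m-1}f(y,\tau)\,d\tau
-t^{-1}\int_0^tf(y,\tau)\,d\tau\right)$$
is $O_2(t^\nu)$ and solves the same equation as $h$. The difference is a
combination of $t^m$ and $t^{-1}$, and $t^{-1}$ does not occur since $h$ is bounded.

Now let $1\le k\le m$, and assume that $v=v^*+O_2(t^{k-1/2})$, where $v^*$ is a
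combination of $t,\dots,t^{k-1}$ with coefficients holomorphic in $y$. For $k=1$,
this holds with $v^*=0$. Both $\xi_v$ and $\xi_{v^*}$ are $O(t)$, so replacing $v$
by $v^*$ in $Q+tR$ makes an error $O(t^{k+1/2})$. After this replacement, $Q+tR$ is
holomorphic in $(y,t)$ and vanishes at $t=0$. Hence
$$P(D)v=\sum_{i=1}^kb_i(y)t^i+O(t^{k+1/2}),$$
with $b_i$ holomorphic. We have $P(D)t^i=P(i)t^i$ and
$P(D)(t^m\log t)=(m+1)t^m$. Subtract from $v$ the terms $b_it^i/P(i)$ with $i\le k$
and $i<m$, and also $b_mt^m\log t/(m+1)$ if $k=m$. Then apply \eqref{eq-ODE} with
$\nu=k+1/2$. This gives the assumption for $k+1$ if $k<m$, and the lemma if $k=m$.
\end{proof}

\section{Proof of Theorem \ref{thm-Main}}\label{sec-Conv}

Set $\gamma=m+1/2$ and $\Delta=\{y\in\mathbb C^{2n-1}:\max|y_i|<2\}$. A dilation of
$y$ does not change the form of \eqref{eq-Fuchs}. So we may assume that the results
of Section \ref{sec-Exp} hold for $y$ in a neighborhood of $\bar\Delta$ and small
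$t$.

We will substitute $t=\lambda\sigma$, with $0<\sigma<1$. Then
$D=\sigma\partial_\sigma$. Let $\cB$ be the space of bounded continuous functions
on $\Delta\times(0,1)$ which are holomorphic in $y$, with the supremum norm. Write
$|y|_1=\sum|y_i|$, and set
$$\Gamma=\{(y,\sigma)\in\mathbb C^{2n-1}\times(0,1):|y|_1+\sqrt\sigma<1\}.$$
The following lemma is proved in Appendix \ref{sec-App}.

\begin{lemma}\label{lem-algebra}
There are a Banach algebra $\cA$ of continuous functions on $\Gamma$, holomorphic
in $y$, and a linear operator $G$ on $\cA$ with the following properties.

{\rm(i)} $\sup_\Gamma|f|\le2\|f\|_{\cA}$, and the restriction to $\Gamma$ is a
bounded map $\cB\to\cA$.

{\rm(ii)} $P(D)Gf=\sigma^\gamma f$, and
$\sigma^{|\beta|/2-\gamma}\partial_y^\beta D^jG$ is bounded on $\cA$ for
$j+|\beta|\le2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-Main}]
{\it Step 1.} We introduce two parameters. For small $(\lambda,\mu)\in\mathbb C^2$,
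set
$$E_\lambda(h)=P(D)h+Q(h,Dh,D^2h)+\lambda\sigma R(y,\lambda\sigma,\xi_h),$$
and, with the coefficients of Lemma \ref{lem-expansion},
$$T=\lambda\sigma,\qquad S=\sigma^m(\mu+\lambda^m\log\sigma),\qquad
v^*_{\lambda,\mu}=\sum_{i=1}^mc_i(y)T^i+c(y)S.$$
If $\lambda>0$ and $\mu=\lambda^m\log\lambda$, then $T=t$ and $S=t^m\log t$. In
this case $E_\lambda$ is the operator $E$, and $v^*_{\lambda,\mu}$ is the finite
expansion of $v$, both written in the variable $\sigma$.

For all $(\lambda,\mu)$, we have $DT=T$ and $DS=mS+T^m$. Hence
$$E_\lambda(v^*_{\lambda,\mu})=N(y,T,S)$$
for a single function $N$, holomorphic near $\bar\Delta\times\{(0,0)\}$ and
independent of $(\lambda,\mu)$. By Lemma \ref{lem-expansion} and $E(v)=0$, we have
$N(y,t,t^m\log t)=O(t^\gamma)$. So the monomials $1,T,\dots,T^m$ and $S$ are absent
from the Taylor series of $N$ in $(T,S)$. It follows that, for all small complex
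$(\lambda,\mu)$,
$$|E_\lambda(v^*_{\lambda,\mu})|\le C\big(|T|^{m+1}+|TS|+|S|^2\big)
\le C\sigma^\gamma.$$
Thus $\sigma^{-\gamma}E_\lambda(v^*_{\lambda,\mu})$ is uniformly bounded, and it is
holomorphic in $(\lambda,\mu)$ at each point $(y,\sigma)$. By Cauchy's formula, it
is holomorphic in $(\lambda,\mu)$ with values in $\cB$, and hence in $\cA$. The
same is true of $\xi_{v^*_{\lambda,\mu}}$ and of the coefficients of
$R(y,\lambda\sigma,\cdot)$.

\smallskip
{\it Step 2.} We solve for the remainder. For $f\in\cA$, define
$$\cG(\lambda,\mu,f)=\sigma^{-\gamma}E_\lambda(v^*_{\lambda,\mu}+Gf).$$
Writing the increments of $Q$ and $R$ as integrals of their gradients, we get
\begin{align*}
\cG(\lambda,\mu,f)&=f+\sigma^{-\gamma}E_\lambda(v^*_{\lambda,\mu})
+\sum_{j\le2}Q_j\cdot\sigma^{-\gamma}D^jGf\\
&\qquad+\lambda\sum_{j+|\beta|\le2}R_{j\beta}\cdot
\sigma^{1-\gamma}\partial_y^\beta D^jGf.
\end{align*}
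Here the $Q_j$ are entire functions of $(\xi_{v^*_{\lambda,\mu}},\xi_{Gf})$ which
vanish at the origin, and the $R_{j\beta}$ are polynomials in these arguments and
in the coefficients of $R(y,\lambda\sigma,\cdot)$.

Nonnegative powers of $\sigma$ belong to $\cA$. So by Lemma \ref{lem-algebra}(ii),
$\sigma^{-\gamma}D^jGf$, $\sigma^{1-\gamma}\xi_{Gf}$ and $\xi_{Gf}$ are bounded
linear functions of $f$ with values in $\cA$. Since $\cA$ is a Banach algebra,
$\cG$ is a holomorphic map from a neighborhood of the origin in
$\mathbb C^2\times\cA$ to $\cA$. Moreover, $v^*_{0,0}=0$, and so
$$\cG(0,0,f)=f+O(\|f\|_{\cA}^2).$$
By the implicit function theorem, the zeros of $\cG$ near the origin form the graph
of a holomorphic map $f=f(\lambda,\mu)$.

\smallskip
{\it Step 3.} We identify this solution with $v$. Let $\lambda>0$ be small and
$\mu=\lambda^m\log\lambda$, and set
$$h_\lambda(y,\sigma)=v(y,\lambda\sigma)-v^*_{\lambda,\mu}(y,\sigma),\qquad
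f_\lambda=\sigma^{-\gamma}P(D)h_\lambda.$$
By Lemma \ref{lem-expansion}, $|D^jh_\lambda|\le C(\lambda\sigma)^\gamma$ on
$\Delta\times(0,1)$ for $j\le2$. Hence $\|f_\lambda\|_{\cA}\le C\lambda^\gamma$.
The difference $h_\lambda-Gf_\lambda$ is annihilated by $P(D)$ and is
$O(\sigma^\gamma)$, so it vanishes, as $\gamma>m$. Now \eqref{eq-Fuchs} says that
$\cG(\lambda,\mu,f_\lambda)=0$. Therefore
$f_\lambda=f(\lambda,\lambda^m\log\lambda)$ for all small $\lambda>0$.

By Lemma \ref{lem-algebra}, the function
$$W(y,\lambda,\mu)=\big(v^*_{\lambda,\mu}+Gf(\lambda,\mu)\big)(y,1/4)$$
is holomorphic near the origin of $\mathbb C^{2n-1}\times\mathbb C^2$. Taking
$\lambda=4t$, we obtain
$$v(y,t)=W\big(y,\,4t,\,4^m(t^m\log t+t^m\log4)\big).$$
Thus $v=V_q(y,t,t^m\log t)$ near $q$, with $V_q$ holomorphic near the origin.

\smallskip
{\it Step 4.} We patch the functions $V_q$ together. Let $V(T,S)$ be a nonzero
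convergent power series, and let $k$ be the least value of $i+mj$ among its
monomials $T^iS^j$. Then, as $t\to0^+$,
$$V(t,t^m\log t)=t^k\big(\Pi(\log t)+o(1)\big)$$
for a nonzero polynomial $\Pi$. So a convergent power series in $(T,S)$ is
determined by its values at $(t,t^m\log t)$ for small $t>0$. We apply this at each
fixed point of $M$. It shows that the $V_q$, regarded as functions on open subsets
of $M\times\mathbb R^2$, are real and agree with each other near
$M\times\{(0,0)\}$. As $M$ is compact, they define one analytic function on
$M\times(-\varepsilon,\varepsilon)^2$. This proves the theorem for the defining
function $-t$, and hence for $\rho$ by \eqref{eq-change}.
\end{proof}

\appendix

\section{A Banach Algebra}\label{sec-App}

As in \cite{Wagschal}, the norm is defined by a majorant which dominates its own
square up to a constant. We take $\eta(s)=2-\sqrt{1-s}$ on $[0,1)$. This function
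and all of its derivatives are positive and increasing. Since
$\eta^2=4\eta-3-s$ and $\eta^{(k)}(0)=2^{-k}(2k-3)!!$ for $k\ge1$, we have, for all
$k\ge0$,
\begin{equation}\label{eq-eta}
(\eta^2)^{(k)}\le4\eta^{(k)},\qquad \eta^{(k)}\ge2^{-k-1}k!.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-algebra}]
Let $\cA$ consist of the continuous functions on $\Gamma$, holomorphic in $y$, for
which
$$\|f\|_{\cA}=\sup_{\beta}\,\sup_{0<\sigma<1}
\frac{|\partial_y^\beta f(0,\sigma)|}{\eta^{(|\beta|)}(\sqrt\sigma)}<\infty.$$
Summing the Taylor series in $y$ gives
$$|f(y,\sigma)|\le\|f\|_{\cA}\,\eta(\sqrt\sigma+|y|_1)\le2\|f\|_{\cA}.$$
In particular, Cauchy sequences converge uniformly, and $\cA$ is complete. By the
Leibniz rule,
$$|\partial_y^\beta(fh)(0,\sigma)|
\le\|f\|_{\cA}\|h\|_{\cA}\,(\eta^2)^{(|\beta|)}(\sqrt\sigma).$$
So $\|fh\|_{\cA}\le4\|f\|_{\cA}\|h\|_{\cA}$ by \eqref{eq-eta}, and $\cA$ is a
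Banach algebra up to a constant factor in the norm. Cauchy's estimates on $\Delta$
and \eqref{eq-eta} give $\|f\|_{\cA}\le2\|f\|_{\cB}$. This proves (i).

For $a\ge1/2$, set
$$I_af(y,\sigma)=\int_0^1\tau^{a-1}f(y,\tau\sigma)\,d\tau,
\qquad\text{so that}\quad(D+a)I_af=f.$$
The operator $I_a$ is bounded on $\cA$, because each $\eta^{(k)}$ is increasing. So
is $\sqrt\sigma\,\partial_{y_i}I_a$, because
$$\sqrt\sigma\int_0^1\tau^{-1/2}\eta^{(k+1)}(\sqrt{\tau\sigma})\,d\tau
=2\int_0^{\sqrt\sigma}\eta^{(k+1)}(s)\,ds\le2\eta^{(k)}(\sqrt\sigma).$$

Define $G=\sigma^\gamma I_{\gamma+1}I_{1/2}$. As
$P(D)\sigma^\gamma=\sigma^\gamma(D+1/2)(D+\gamma+1)$, we have
$P(D)Gf=\sigma^\gamma f$. For $j\le2$, the operator
$\sigma^{-\gamma}D^jG=(D+\gamma)^jI_{\gamma+1}I_{1/2}$ is a linear combination of
the first $j+1$ of the operators
$$I_{\gamma+1}I_{1/2},\qquad I_{1/2},\qquad \mathrm{id}.$$
This gives (ii) for $|\beta|\le1$. The remaining case $|\beta|=2$, $j=0$ follows
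from
$$\sigma\,\partial_{y_i}\partial_{y_k}I_{\gamma+1}I_{1/2}
=\big(\sqrt\sigma\,\partial_{y_i}I_{\gamma+1/2}\big)
\big(\sqrt\sigma\,\partial_{y_k}I_{1/2}\big),$$
which holds since $\sqrt\sigma\,I_{a+1/2}f=I_a(\sqrt\sigma f)$.
\end{proof}

\end{document}
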